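\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sch}{\mathcal S}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Modulation and Triebel--Lizorkin spaces]{An elementary proof of the sharp inclusions between modulation and Triebel--Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Wu and Zhao determined the inclusions between the modulation spaces $M^s_{p,q}$ and the Triebel--Lizorkin spaces $F_{p,r}$ for $0<p\le1$. We give a short proof from the definitions, without atoms, wavelets, maximal inequalities or interpolation theory. The critical inclusion follows from Parseval's identity and the fact that a band-limited function cannot concentrate on a small set. The same argument answers their question about the optimal $r$ when $1<p<2$: it is $r=\infty$.
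\end{abstract}

\maketitle

\section{Introduction}

Write $\hat f(\xi)=\int_{\R^n}f(x)e^{-2\pi ix\cdot\xi}\,dx$ and $\br x=(1+|x|^2)^{1/2}$. Fix a smooth $\sigma$ supported in $[-\frac34,\frac34]^n$ whose translates $\sigma_k=\sigma(\cdot-k)$, $k\in\Z^n$, sum to $1$. Fix a smooth $\psi_0$ equal to $1$ for $|\xi|\le\frac43$ and to $0$ for $|\xi|\ge\frac32$, and put $\psi_j=\psi_0(2^{-j}\cdot)-\psi_0(2^{1-j}\cdot)$ for $j\ge1$. Let $\Box_k$ and $\Delta_j$ be the Fourier multipliers with symbols $\sigma_k$ and $\psi_j$. The spaces $M^s_{p,q}$ and $F_{p,r}$ consist of the $f\in\Sch'(\R^n)$ for which, respectively,
\[
\|f\|_{M^s_{p,q}}=\big\|(\br k^s\|\Box_kf\|_p)_{k}\big\|_{\ell^q},
\qquad
\|f\|_{F_{p,r}}=\big\|\,\|(\Delta_jf)_{j\ge0}\|_{\ell^r}\big\|_p
\]
is finite. By the closed graph theorem, an inclusion between them is equivalent to the corresponding quasi-norm inequality. Throughout,
\[
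\tau=n\max\Big(\frac1p-\frac1q,\,0\Big),\qquad \beta=n\Big(1-\frac1p-\frac1q\Big).
\]

\begin{theorem}[Guo--Wu--Zhao {\cite[Theorems 1.1 and 1.2]{GWZ}}]\label{main}
Let $0<p\le1$, $0<q,r\le\infty$ and $s\in\R$.
\begin{itemize}
\item[(A)] $M^s_{p,q}\subset F_{p,r}$ if and only if either $s>\tau$, or $s=0$ and $q\le\min(p,r)$.
\item[(B)] $F_{p,r}\subset M^s_{p,q}$ if and only if either $s<\beta$, or $s=\beta$ and $q\ge p$.
\end{itemize}
\end{theorem}

This statement contains one correction. For $q\le p$, Theorem 1.1 in the arXiv version of \cite{GWZ} requires $q\le r$ for every $s\ge0$. The proof there derives this requirement only for $s=0$, and for $s>0$ the inclusion in fact holds for all $r$. Outside the range $r<q\le p$, $s>0$, the two statements agree.

\subsection*{Previous work}
The case $r=2$, that of local Hardy spaces, is due to Kobayashi, Miyachi and Tomita \cite{KMT}. Zhao, Gao and Guo \cite{ZGG} extended it to $\alpha$-modulation spaces by estimating atoms. Sharp inclusions for Besov and Sobolev spaces are in \cite{WH,KS}. Lu \cite{Lu1,Lu2} later treated unequal integrability exponents and Wiener amalgam spaces.

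The only proof of Theorem \ref{main} for general $r$ that I know is the one in \cite{GWZ}. Its main step is the critical inclusion $F_{p,\infty}\subset M^{n(1-2/p)}_{p,p}$. That step uses the atomic decomposition of $F^s_{p,\infty}$ \cite[Section 3.2]{T2}, in which an atom may itself be an infinite series of smaller atoms. It also uses the local equivalence of $M^0_{p,q}$ with $\mathcal FL^q$, Bernstein's multiplier theorem and the lifting property. The other cases use the Besov inclusions of \cite{WH} and interpolation of quasi-Banach spaces.

\subsection*{What is new}
The proof below needs none of these results. It assumes only basic facts about the Fourier transform, the inequalities of H\"older and Minkowski, and the defining properties of the decreasing rearrangement. The critical inclusion comes from two observations.
\begin{enumerate}
\item Multiplying the functions $\Delta_jf$ by a band-limited window keeps them band-limited. By Parseval's identity, the inclusion then reduces, at each point $x$ separately, to one $L^2$ inequality (Lemma \ref{key}).
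\item That inequality has a direct proof in a few lines, because a function with frequencies of size at most $2^j$ has at most half of its $L^2$ mass on any set of measure $c2^{-jn}$.
\end{enumerate}
The argument is not tied to $p\le1$. Section \ref{ext} uses it to settle the ``key problem'' stated at the end of \cite{GWZ}.

Lemma \ref{key} is a form of Jawerth's embedding \cite{J}, originally proved by interpolation. The use of rearrangements for it is due to Vyb\'iral \cite{V}, who combines them with wavelets; Seeger and Trebels \cite{ST} use Peetre's maximal theorem instead of wavelets. We replace both tools by an elementary uncertainty argument of the kind used by Donoho and Stark \cite{DS}. Lemma \ref{nik} is classical \cite[Chapter 1]{T1}, and the test functions in Section \ref{nec} are essentially those of \cite{GWZ}. All of these are proved or checked in full below.

\subsection*{Notation}
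Constants implied by $\lesssim$ and $\sim$ depend only on $n$, the exponents and the fixed auxiliary functions. The \emph{spectrum} of $u$ is $\supp\hat u$. Define $\phi$ by $\hat\phi=\sigma$, and let $A_j=\{k\in\Z^n:\sigma_k\psi_j\not\equiv0\}$. Then $\br k\sim2^j$ on $A_j$. Hence $\#A_j\lesssim2^{jn}$, and each $k$ lies in boundedly many $A_j$. Moreover,
\begin{equation}\label{dec}
\Delta_jf=\sum_{k\in A_j}\Box_k\Delta_jf,\qquad
\Box_kf=\sum_{j:\,k\in A_j}\Box_k\Delta_jf .
\end{equation}

\section{Two lemmas on band-limited functions}

A distribution $v\in\Sch'$ with compact spectrum is a smooth function whose derivatives grow at most polynomially. So for $g\in\Sch$ and $x\in\R^n$, the function $y\mapsto g(y)v(x-y)$ is in $\Sch$. Its spectrum lies in $\supp\hat g-\supp\hat v$.

\begin{lemma}\label{nik}
{\rm(i)} If $u\in\Sch$, $|\supp\hat u|\le V$ and $0<a\le2$, then $\|u\|_\infty^a\le V\|u\|_a^a$.

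{\rm(ii)} Let $0<p\le1$. If $g\in\Sch$ and $v\in\Sch'$ each have spectrum in some ball of radius $R$, then $\|g*v\|_p\lesssim R^{n(1/p-1)}\|g\|_p\|v\|_p$.
\end{lemma}

\begin{proof}
(i) By Cauchy--Schwarz and Plancherel,
$\|u\|_\infty^2\le\|\hat u\|_1^2\le V\|u\|_2^2\le V\|u\|_\infty^{2-a}\|u\|_a^a$.

(ii) Apply (i) to $u(y)=g(y)v(x-y)$. This gives
\[
|g*v(x)|\le\|u\|_1\le\|u\|_\infty^{1-p}\|u\|_p^p\lesssim R^{n(1/p-1)}\|u\|_p .
\]
Take $p$th powers and integrate in $x$.
\end{proof}

For measurable $U$, let $U^*(t)=\inf\{\lambda\ge0:|\{|U|>\lambda\}|\le t\}$ be its decreasing rearrangement. It is nonincreasing in $t$, it is monotone in $|U|$, and $\int_0^\infty U^*(t)^a\,dt=\|U\|_a^a$ for $a>0$. Theorem \ref{main} needs only the case $a=2$ of the next lemma.

\begin{lemma}\label{key}
Let $0<p<a\le2$, and let $u_j\in\Sch$ satisfy $|\supp\hat u_j|\le K2^{jn}$ for $j\ge0$. Then
\[
\sum_{j\ge0}2^{-jn(1-p/a)}\|u_j\|_a^p\le C(n,p,a,K)\,\Big\|\sup_j|u_j|\Big\|_p^p .
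\]
\end{lemma}

\begin{proof}
Let $U=\sup_j|u_j|$, and put $t_l=2^{-ln}/(2K)$ for $l\in\Z$. Split $\int_0^\infty u_j^*(t)^a\,dt$ at $t_j$. By Lemma \ref{nik}(i),
\[
\|u_j\|_a^a\le t_j\|u_j\|_\infty^a+\int_{t_j}^\infty U^*(t)^a\,dt
\le\frac12\|u_j\|_a^a+2^n\sum_{l\le j}t_l\,U^*(t_l)^a .
\]
Absorb the first term into the left side. Since $p/a<1$, we get $\|u_j\|_a^p\lesssim\sum_{l\le j}t_l^{p/a}U^*(t_l)^p$. Summing a geometric series now gives
\[
\sum_{j\ge0}t_j^{1-p/a}\|u_j\|_a^p
\lesssim\sum_{l\in\Z}t_l^{p/a}U^*(t_l)^p\sum_{j\ge l}t_j^{1-p/a}
\lesssim\sum_{l\in\Z}t_l\,U^*(t_l)^p\le2\|U\|_p^p .
\]
The last step holds because $U^*\ge U^*(t_l)$ on $(t_{l+1},t_l)$, an interval of length at least $t_l/2$.
\end{proof}

\section{Sufficiency in Theorem \ref{main}}

\subsection*{Part (B)}
Let $G=\sup_j|\Delta_jf|$, so that $\|G\|_p\le\|f\|_{F_{p,r}}$ for every $r$.

\emph{The critical case $q=p$, $s=\beta$.} Put $w(y)=\br y^{2n}\phi(y)$. Since $\br y^{2n}$ is a polynomial, $w$ is a Schwartz function with spectrum in $\supp\sigma$. Fix $x\in\R^n$ and set
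\begin{equation}\label{uj}
u_j(y)=w(y)\,\Delta_jf(x-y).
\end{equation}
These functions satisfy the hypothesis of Lemma \ref{key} with $K=K(n)$, and $\sup_j|u_j(y)|=|w(y)|G(x-y)$. The numbers
\[
\Box_k\Delta_jf(x)=\int_{\R^n}e^{2\pi ik\cdot y}\br y^{-2n}u_j(y)\,dy,\qquad k\in\Z^n,
\]
are the Fourier coefficients of the periodization of $\br y^{-2n}u_j(y)$. By Parseval and Cauchy--Schwarz,
\begin{equation}\label{par}
\sum_k|\Box_k\Delta_jf(x)|^2
=\int_{[0,1]^n}\Big|\sum_{\nu\in\Z^n}\br{y+\nu}^{-2n}u_j(y+\nu)\Big|^2dy\lesssim\|u_j\|_2^2 .
\end{equation}
Use \eqref{dec}, then H\"older's inequality on $A_j$ with \eqref{par}, and then Lemma \ref{key}:
\begin{align*}
\sum_k\br k^{n(p-2)}|\Box_kf(x)|^p
&\lesssim\sum_j2^{jn(p-2)}\sum_{k\in A_j}|\Box_k\Delta_jf(x)|^p\\
&\lesssim\sum_j2^{jn(p-2)}\,2^{jn(1-p/2)}\|u_j\|_2^p\\
&=\sum_j2^{-jn(1-p/2)}\|u_j\|_2^p
\lesssim\int|w(y)|^pG(x-y)^p\,dy .
\end{align*}
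Integrating in $x$ gives the critical inclusion:
\begin{equation}\label{crit}
\sum_k\br k^{n(p-2)}\|\Box_kf\|_p^p\lesssim\|G\|_p^p .
\end{equation}

\emph{The other cases.} Put $c_k=\br k^{n(1-1/p)}\|\Box_kf\|_p$, so that
\[
\|f\|_{M^s_{p,q}}=\big\|(\br k^{s-\beta-n/q}c_k)_k\big\|_{\ell^q}.
\]
Lemma \ref{nik}(ii) with $\hat g=\sigma_k$ gives $\|\Box_k\Delta_jf\|_p\lesssim2^{jn(1/p-1)}\|G\|_p$. Hence $\sup_kc_k\lesssim\|G\|_p$ by \eqref{dec}. This settles the case $s<\beta$ and the case $s=\beta$, $q=\infty$, since in both $(\br k^{s-\beta-n/q})_k\in\ell^q$. If $s=\beta$ and $p\le q<\infty$, then \eqref{crit} gives
\[
\|f\|^q_{M^\beta_{p,q}}=\sum_k\br k^{-n}c_k^q\lesssim\|G\|_p^{q-p}\sum_k\br k^{-n}c_k^p\lesssim\|G\|_p^q .
\]

\subsection*{Part (A)}
Fix $\chi\in C_c^\infty$ with $\chi\sigma=\sigma$. The functions $\chi\,\psi_j(\cdot+k)$ form a bounded subset of $\Sch$, so their inverse Fourier transforms are bounded in $L^p$. Lemma \ref{nik}(ii), with $\hat g=\chi(\cdot-k)\psi_j$ and $v=\Box_kf$, therefore gives $\|\Box_k\Delta_jf\|_p\lesssim\|\Box_kf\|_p$. By \eqref{dec} and H\"older's inequality (or $\ell^q\subset\ell^p$ if $q\le p$),
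\[
\|\Delta_jf\|_p\lesssim\Big(\sum_{k\in A_j}\|\Box_kf\|_p^p\Big)^{1/p}\lesssim2^{j(\tau-s)}d_j,
\qquad d_j=\big\|(\br k^s\|\Box_kf\|_p)_{k\in A_j}\big\|_{\ell^q}.
\]
Here $\|d\|_{\ell^q}\lesssim\|f\|_{M^s_{p,q}}$. With $\rho=\min(p,r)$, Minkowski's inequality in $L^{p/\rho}$ gives
\[
\|f\|_{F_{p,r}}^\rho\le\Big\|\sum_j|\Delta_jf|^\rho\Big\|_{p/\rho}\le\sum_j\|\Delta_jf\|_p^\rho\lesssim\sum_j2^{j(\tau-s)\rho}d_j^\rho .
\]
The last sum is $\lesssim\|d\|_{\ell^q}^\rho$ if $s>\tau$. The same holds if $s=0$ and $q\le\rho$, since then $\tau=0$. \qed

\section{Necessity in Theorem \ref{main}}\label{nec}

Let $e_1=(1,0,\dots,0)$. For any $f_1,\dots,f_L\in F_{p,r}$,
\begin{equation}\label{sep}
\lim_{N\to\infty}\Big\|\sum_{l=1}^Lf_l(\cdot-lNe_1)\Big\|_{F_{p,r}}^p=\sum_{l=1}^L\|f_l\|_{F_{p,r}}^p .
\end{equation}
Indeed, $\Delta_j$ commutes with translations, so it suffices to prove the same formula in $L^p(\R^n;\ell^r)$. There it is clear for compactly supported functions. It extends to all functions by truncation, because $\|\cdot\|_{L^p(\ell^r)}^{\min(p,r)}$ is subadditive and translation invariant. By a \emph{separated sum} of the $f_l$ we mean a sum as in \eqref{sep}, with $N$ so large that the $p$th power of its quasi-norm is within a factor $2$ of the limit.

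For $j\ge1$ let $D_j=\{\frac34 2^j\le|\xi|\le\frac43 2^j\}$. On $D_j$ we have $\psi_j=1$ and $\psi_l=0$ for $l\ne j$. So $\|u\|_{F_{p,r}}=\|u\|_p$ for $u\in\Sch$ with spectrum in $D_j$. Let
\[
\Gamma_j=\big\{k\in\Z^n:\supp\sigma_k\subset\{\tfrac45 2^j\le|\xi|\le\tfrac65 2^j\}\big\}.
\]
These sets are disjoint, and for large $j$ we have $\#\Gamma_j\sim2^{jn}$ and $2^je_1\in\Gamma_j$. Below, $j$ ranges over $m<j\le2m$, and we let $m\to\infty$. The quantity
\[
S_m(\delta)=\big\|(2^{j\delta})_{m<j\le2m}\big\|_{\ell^q}
\]
decays exponentially in $m$ if $\delta<0$, equals $m^{1/q}$ if $\delta=0$, and grows exponentially if $\delta>0$.

\subsection*{Part (B)}
Choose $h\in\Sch$ with spectrum in $\{\frac34\le|\xi|\le\frac43\}$ and $\hat h=1$ on $\{\frac45\le|\xi|\le\frac65\}$. Let $f$ be a separated sum of the functions $2^{jn/p}h(2^j\cdot)$. Then $\|f\|_{F_{p,r}}\sim m^{1/p}$, and $\|\Box_kf\|_p=2^{jn(1/p-1)}\|\phi\|_p$ for $k\in\Gamma_j$. So the inclusion implies
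\[
S_m(s-\beta)\lesssim\|f\|_{M^s_{p,q}}\lesssim m^{1/p}.
\]
Hence either $s<\beta$, or $s=\beta$ and $q\ge p$.

\subsection*{Part (A)}
Choose $g\in\Sch$ with spectrum in $[-\frac14,\frac14]^n$ and $\|g\|_p=1$, and put $g_k(x)=e^{2\pi ik\cdot x}g(x)$. Then $\Box_kg_k=g_k$, and $\Box_\nu g_k=0$ for $\nu\ne k$.

If $q\le p$, take $f=\sum_jg_{2^je_1}$. Then $\|(\Delta_jf(x))_j\|_{\ell^r}=m^{1/r}|g(x)|$, so the inclusion implies
\[
m^{1/r}=\|f\|_{F_{p,r}}\lesssim\|f\|_{M^s_{p,q}}\sim S_m(s).
\]
Hence either $s>0=\tau$, or $s=0$ and $q\le r$.

If $q>p$, let $f$ be a separated sum of the functions $2^{-jn/p}g_k$, where $m<j\le2m$ and $k\in\Gamma_j$. The inclusion implies
\[
m^{1/p}\sim\|f\|_{F_{p,r}}\lesssim\|f\|_{M^s_{p,q}}\sim S_m(s-\tau).
\]
Since $1/q<1/p$, this forces $s>\tau$. The proof of Theorem \ref{main} is complete. \qed

\section{The same argument for $1<p<2$}\label{ext}

Let $p'=p/(p-1)$. Guo, Wu and Zhao \cite{GWZ} ask for the optimal $r$ in the inclusion $F_{p,r}\subset M^\beta_{p,q}$ when $1<p<2$ and $p\le q<p'$. They note that interpolation gives $r=p'$ and that their atoms are not available for $p>1$. In fact every $r$ works. I am not aware of an earlier proof of this.

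\begin{theorem}
If $1<p<2$ and $p\le q<p'$, then $F_{p,\infty}\subset M^{n(1-1/p-1/q)}_{p,q}$.
\end{theorem}

\begin{proof}
Let $b=\max(2,q)$ and $a=b'$, so that $p<a\le2$. Let $G=\sup_j|\Delta_jf|$, fix $x$, and define $u_j$ by \eqref{uj}. In \eqref{par}, replace Parseval's identity by the Hausdorff--Young inequality for Fourier series, $\|\hat P\|_{\ell^b}\le\|P\|_{L^a([0,1]^n)}$, and Cauchy--Schwarz by H\"older's inequality. The result is
\[
\|(\Box_k\Delta_jf(x))_k\|_{\ell^b}\lesssim\|u_j\|_a .
\]
Now use \eqref{dec}, the bounded overlap of the $A_j$ and $\ell^p\subset\ell^q$. Then apply H\"older's inequality on $A_j$, noting that $\beta+n/q-n/b=n(1/a-1/p)$, and finally Lemma \ref{key}:
\begin{align*}
\big\|(\br k^\beta\Box_kf(x))_k\big\|_{\ell^q}^p
&\lesssim\sum_j2^{j\beta p}\big\|(\Box_k\Delta_jf(x))_{k\in A_j}\big\|_{\ell^q}^p\\
&\lesssim\sum_j2^{-jn(1-p/a)}\|u_j\|_a^p
\lesssim\int|w(y)|^pG(x-y)^p\,dy .
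\end{align*}
Integrate in $x$. Since $q\ge p$, Minkowski's inequality shows that the integral of the left side is at least $\|f\|_{M^\beta_{p,q}}^p$. The integral of the right side is $\|w\|_p^p\|f\|_{F_{p,\infty}}^p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DS} D. L. Donoho and P. B. Stark, \emph{Uncertainty principles and signal recovery}, SIAM J. Appl. Math. 49 (1989), 906--931.

\bibitem{GWZ} W. Guo, H. Wu and G. Zhao, \emph{Inclusion relations between modulation and Triebel--Lizorkin spaces}, Proc. Amer. Math. Soc. 145 (2017), 4807--4820. Our references are to the version arXiv:1609.05278.

\bibitem{J} B. Jawerth, \emph{Some observations on Besov and Lizorkin--Triebel spaces}, Math. Scand. 40 (1977), 94--104.

\bibitem{KMT} M. Kobayashi, A. Miyachi and N. Tomita, \emph{Embedding relations between local Hardy and modulation spaces}, Studia Math. 192 (2009), 79--96.

\bibitem{KS} M. Kobayashi and M. Sugimoto, \emph{The inclusion relation between Sobolev and modulation spaces}, J. Funct. Anal. 260 (2011), 3189--3208.

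\bibitem{Lu1} Y. Lu, \emph{Sharp embedding between Besov--Triebel--Sobolev spaces and modulation spaces}, arXiv:2108.12106.

\bibitem{Lu2} Y. Lu, \emph{Sharp embedding between Wiener amalgam and some classical spaces}, arXiv:2211.05336.

\bibitem{ST} A. Seeger and W. Trebels, \emph{Embeddings for spaces of Lorentz--Sobolev type}, arXiv:1801.10570.

\bibitem{T1} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, Basel, 1983.

\bibitem{T2} H. Triebel, \emph{Theory of Function Spaces II}, Birkh\"auser, Basel, 1992.

\bibitem{V} J. Vyb\'iral, \emph{A new proof of the Jawerth--Franke embedding}, Rev. Mat. Complut. 21 (2008), 75--82.

\bibitem{WH} B. Wang and C. Huang, \emph{Frequency-uniform decomposition method for the generalized BO, KdV and NLS equations}, J. Differential Equations 239 (2007), 213--250.

\bibitem{ZGG} G. Zhao, G. Gao and W. Guo, \emph{Sharp embedding relations between local Hardy and $\alpha$-modulation spaces}, arXiv:1609.05280.

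\end{thebibliography}

\end{document}
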